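# Critical norm and finite-time collapse in the nonpolynomial Schrödinger equation with attractive dipole-dipole interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dipolar Bose-Einstein condensate in a cigar-shaped trap with an axial optical lattice is considered in terms of the one-dimensional nonpolynomial Schrödinger equation, with attractive contact and dipole-dipole (DD) interactions. Numerical work on this model found only unstable solitons, and concluded that the DD attraction counteracts the collapse. We prove that stable solitons exist at every lattice depth and every DD strength $|\Gamma|$, and that at a fixed number of atoms the attraction promotes the collapse. Without the lattice, stable solitons exist at all norms below the supremum allowed for nodeless solitons, and this critical norm strictly decreases with $|\Gamma|$. For strong attraction and any lattice depth, the critical norm and the threshold chemical potential scale as $|\Gamma|^{-1/4}$ and $-|\Gamma|^{3/4}$, with exact constants. Finally, every nonzero finite-energy state collapses if the attraction is strong enough, and the collapse time is found asymptotically.

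## 1. Introduction

A self-attractive Bose-Einstein condensate held in a cigar-shaped trap supports bright solitons only up to a critical number of atoms. The cubic one-dimensional (1D) reduction of the Gross-Pitaevskii equation (GPE) misses this effect. The nonpolynomial Schrödinger equation (NPSE) [1] retains it, because its transverse width vanishes at a finite axial density. In the absence of an axial potential the NPSE solitons are known explicitly, and their scaled norm cannot exceed $4/3$ [1, 2]. Numerical solutions show that an optical lattice (OL) reduces this value [3].

Long-range dipole-dipole (DD) interactions were added to the model by Gligorić, Maluckov, Hadžievski and Malomed [4], following their study of its discrete version [5]. All the solitons computed in Ref. [4] were spectrally unstable, and either turned into breathers or collapsed. The chemical potential separating these outcomes fell almost linearly with the DD attraction. It was inferred that a strong attraction may suppress the collapse.

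Related results concern other equations. Dipolar solitons were computed in the cubic 1D model, which has no collapse [6]. Their critical atom number was found numerically and variationally in the 3D GPE [7]. For the 3D equation there are also theorems on blow-up [8] and on stable local minimizers of the energy, with [9] and without [10] DD interactions. Ground states of a self-repulsive nonpolynomial equation were analyzed in Ref. [11]. We know of no earlier theorem on stability, critical norm or finite-time collapse for the continuous dipolar NPSE.

The aim of this work is to settle these questions analytically for the attractive sign. The threshold chemical potential does go down, as observed in Ref. [4]. However, the number of atoms that a soliton can hold goes down too, and a strong attraction makes any given state collapse.

Our main tool is the mass coordinate, familiar from quantum drift-diffusion equations [12]. It turns the soliton problem into a Dirichlet problem of the Gelfand type, for which supersolutions and local minimizers are classical methods [13]. Stability is then obtained in the manner of Cazenave and Lions [14]. The collapse is treated by the modulated-energy method [15], with the observation that the singular term has a favorable sign precisely where the collapse develops.

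Section 2 sets out the model and the mass coordinate. Stable solitons are constructed in Section 3. The central results, on the critical norm and the collapse, are proved in Section 4, and Section 5 summarizes them.

## 2. The model

In the scaled form of Ref. [4], the equation with attractive contact interaction is

$$
if_t=-\tfrac12 f_{zz}+[V+\Phi+g(\rho)]f,\qquad g(\rho)=\frac{1-\frac32\rho}{\sqrt{1-\rho}},\qquad \rho=|f|^2 . \tag{1}
$$

Here $V=V_0\sin^2(Kz)$ with $V_0\ge0$, and $\Phi=\Gamma R*\rho$ with $\Gamma\le0$. We put $V_1=V_0K=\max|V'|$.

Reference [4] writes $R=|z|^{-3}$. The convolution then diverges wherever $\rho>0$, so a short-distance regularization is necessary. Averaging the dipolar potential over the transverse ground state [16], and leaving out its contact part, gives

$$
R(z)=\frac12\int_0^\infty k^2e^{-k^2/2-k|z|}\,dk,\qquad R\simeq|z|^{-3}\quad(|z|\to\infty). \tag{2}
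$$

We admit any even integrable kernel which is $C^3$ on $z\ge0$ and satisfies there $R>0$, $R'<0$, $R''>0$, $R'''\le0$. We write $\kappa=-R'$ for $z\geq0$, and $\kappa_0=\kappa(0)$. Examples are $(|z|+a)^{-3}$ and kernel (2), for which $\kappa_0=1$ and $R(0)=\sqrt{\pi/8}$.

Equation (1) conserves the norm $P=\int\rho\,dz$ and the energy

$$
E=\int\left(\tfrac12|f_z|^2+V\rho+\rho\sqrt{1-\rho}+\tfrac12\Phi\rho\right)dz .
$$

A *state* is a function $f\in H^1(\mathbb R)$ with $\|f\|_\infty<1$. The nonlinearity is locally Lipschitz on this set, so each state generates a unique solution on a maximal interval $[0,T)$. The local existence time is controlled by $\|f\|_{H^1}$ and $1-\|f\|_\infty$. The former stays bounded, since $2E\ge\|f_z\|_2^2-|\Gamma|R(0)P^2$. Hence $T<\infty$ implies $\|f(t)\|_\infty\to1$, i.e., the transverse width $(1-\rho)^{1/4}$ shrinks to zero. This is the *collapse*.

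With $j=\mathrm{Im}(\bar ff_z)$, the local conservation laws are

$$
\rho_t+j_z=0,\qquad j_t+\left(|f_z|^2-\tfrac14\rho_{zz}-\frac{\rho^2}{2\sqrt{1-\rho}}\right)_z=-\rho\,(V+\Phi)_z . \tag{3}
$$

We introduce the mass coordinate and the *profile* $r$ by

$$
y(z)=\int_{-\infty}^z\rho\,dz'-\frac P2,\qquad \rho(z)=r(y(z)).
$$

The profile is continuous on the interval $I_P=(-P/2,P/2)$ and vanishes at its ends. For positive $f$ one has $dz=dy/r$, and

$$
E=\int_{I_P}\left(\tfrac18r'^2+\sqrt{1-r}+V\right)dy-|\Gamma|\iint_{y_1<y_2}R(Z_r)\,dy_1dy_2,\qquad Z_r=\int_{y_1}^{y_2}\frac{dy}{r}. \tag{4}
$$

Solitons are solutions $f=u(z)e^{-i\mu t}$. If $u>0$, then $u_z^2-\rho_{zz}/4=-r^2r''/4$. We integrate the second law in (3) from $-\infty$ to $z$, noting that the DD forces between atoms on the same side of $z$ cancel. The result is

$$
-\tfrac14r''=\frac1{2\sqrt{1-r}}+\frac{|\Gamma|S[r]+S_V}{r^2},\qquad S[r](y)=\iint_{y_1<y<y_2}\kappa(Z_r)\,dy_1dy_2 . \tag{5}
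$$

Here $S_V=-\int_{-\infty}^z\rho V'dz=\int_z^\infty\rho V'dz$, so $|S_V|\le V_1(P/2-|y|)$. In Eq. (5) the chemical potential has dropped out, and the norm has become the length of the interval. Moreover, $S[r]$ increases with $r$, and $0<S[r]\le\kappa_0(P^2/4-y^2)$.

If $V_0=0$, Eq. (5) shows that $r$ is strictly concave, so every positive soliton has a single maximum. For any soliton with a single maximum, multiplication of the stationary equation by $u_z$ gives, to the left of the peak,

$$
\tfrac18r'^2=\sqrt{1-r}-\mu+\frac1\rho\int_{-\infty}^z(V+\Phi)\rho_z\,dz,
$$

and similarly to the right. The last term is an average of $V+\Phi$, and $-|\Gamma|R(0)P\le\Phi\le0$. Evaluating first at the peak, we find

$$
\mu>-|\Gamma|R(0)P,\qquad\text{and, if }V_0=0,\qquad r'^2\le8\,[1+|\Gamma|R(0)P]. \tag{6}
$$

## 3. Stable fundamental solitons

A nonempty set of solitons is called *stable* if all data sufficiently close to it in $H^1$ generate global solutions that remain as close to it as desired [14].

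A function $b\in C^2(I_P)$ with $0<b<1$ is called a *supersolution* of norm $P$ if

$$
-\tfrac14b''\ \ge\ \frac1{2\sqrt{1-b}}+\frac{|\Gamma|S[b]+V_1(P/2-|y|)}{b^2}. \tag{7}
$$

It is called a *barrier* if it is $C^2$ on the closed interval, and $0<b<1$ and the strict form of (7) hold there.

**Lemma.** *If there is a supersolution of norm $P'$, then for every $P<P'$ there is a stable set of solitons of norm $P$. They are local minimizers of the energy, and are positive up to a phase factor.*

*Proof.* Let $b_0$ be the supersolution, fix $\vartheta\in(P/P',1)$, and restrict $b(y)=\vartheta b_0(y/\vartheta)$ to $\bar I_P$. This rescaling preserves the distances $Z$ and multiplies the left side of (7) by $1/\vartheta$. It does not increase the first two terms on the right, and multiplies the lattice term by at most $1/\vartheta$. Therefore $b$ is a barrier.

For $f$ of norm $P$ define

$$
d(f)=\inf_z\,[\,b(y(z))-|f(z)|^2\,],\qquad \mathcal W=\{f:\ d(f)\ge0\},\qquad e=\inf_{\mathcal W}E .
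$$

The margin $d$ is translation invariant and Lipschitz on bounded sets of $H^1$.

*Step 1: the energy rises near the barrier.* Choose $\eta\in(0,\min b)$ so small that (7) remains true with $b^2$ replaced by $(b-\eta)^2$. For $f\in\mathcal W$, put $h=(r-b+\eta)_+$. This function vanishes near the ends of $I_P$, and $\max h=(\eta-d(f))_+$.

We discard the phase of $f$ and lower its profile to $\tilde r=r-h$, by displacing the element with label $y$ through the distance $\int_0^y h/(r\tilde r)\,dy'$. The resulting function $\tilde f$ belongs to $\mathcal W$. Only the set $h>0$ is stretched, and there $b-\eta=\tilde r\le r\le b$. Thus zeros of $f$ cause no difficulty. The terms of the energy change as follows.

- The kinetic energy drops by at least $\frac18\int_{h>0}(r'^2-b'^2)\,dy=\frac18\int h'^2dy-\frac14\int b''h\,dy$.
- The contact term rises by at most $\int h/(2\sqrt{1-b})\,dy$.
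- The distance between labels $y_1<y_2$ is at least $Z_b$, and it grows by $\int_{y_1}^{y_2}h/(r\tilde r)\,dy$. As $\kappa$ decreases, the DD energy rises by at most $|\Gamma|\int hS[b](b-\eta)^{-2}dy$.
- The lattice energy rises by at most $V_1\int h\,(P/2-|y|)(b-\eta)^{-2}dy$.

By the choice of $\eta$, we get $E(f)-E(\tilde f)\ge\frac18\int h'^2dy\ge(\max h)^2/(2P)$. Consequently,

$$
E(f)\ge e+\frac{(\eta-d(f))_+^2}{2P}\qquad\text{for all }f\in\mathcal W. \tag{8}
$$

*Step 2: minimizing sequences converge.* Let $\lambda_0$ be the bottom of the spectrum of $-\frac12\partial_z^2+V$. A packet of the corresponding Bloch wave, of norm $P$ and large width $L$, lies in $\mathcal W$. Since $\rho\sqrt{1-\rho}\le\rho-\rho^2/2$, its energy is at most $(1+\lambda_0)P+O(L^{-2})-c/L$ with $c>0$. Hence $e<(1+\lambda_0)P$.

A minimizing sequence $f_n$ therefore cannot tend to zero uniformly. After translations by lattice periods, a subsequence converges weakly in $H^1$ to some $u\ne0$. Suppose that $p=\|u\|_2^2<P$. Put $v_n=f_n-u$ and

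$$
f_n^\pm=\sqrt{1\pm(P-p)\sigma}\;u+\sqrt{1\mp p\sigma}\;v_n .
$$

The norms of $f_n^\pm$ tend to $P$, and we normalize them exactly by factors tending to $1$. By (8), $\liminf d(f_n)\ge\eta$, so $f_n^\pm\in\mathcal W$ for a small fixed $\sigma>0$ and large $n$.

As $v_n\to0$ weakly and locally uniformly, the energy of each combination splits, up to $o(1)$, into the energies of its two parts. For $w\neq0$ the function $s\mapsto E(\sqrt s\,w)$ is strictly concave, because $g'<0$ and $\Gamma\le0$. Thus $E(f_n^+)+E(f_n^-)\le2e-c+o(1)$ with $c>0$, which is impossible.

So $p=P$, and $f_n\to u$ in $L^2$ and in $L^\infty$. Then $u$ is a minimizer, the kinetic energies converge, and $f_n\to u$ in $H^1$. Since $d(u)\ge\eta$, the barrier is inactive and $u$ is a soliton. The same holds for $|u|$, which is positive by uniqueness for the stationary ODE. Equality of the two kinetic energies forces $u$ to have a constant phase.

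*Step 3: stability.* Take data close to the set of minimizers, and let $\hat f(t)$ be the solution multiplied by the constant that makes its norm equal to $P$. While $\hat f(t)\in\mathcal W$, conservation of energy keeps $E(\hat f(t))$ close to $e$, and (8) gives $d(\hat f(t))\ge\eta/2$. By continuity, $\hat f(t)$ never leaves $\mathcal W$. The amplitude stays away from $1$, so the solution is global. By Step 2 it remains close to the set of minimizers. ∎

Each of these solitons also meets the spectral condition examined in Ref. [4]. Let $\mathcal L$ be the Hessian of $E-\mu P$ at $u>0$, so that perturbations obey $w_t=-i\mathcal Lw$. A growing mode vanishes as $t\to-\infty$, so the conserved quantities $\mathrm{Re}(u,w)$ and $\mathrm{Re}(w,\mathcal Lw)$ vanish on it. Since $\mathcal L\ge0$ on the subspace $\mathrm{Re}(u,w)=0$, the vector $\mathcal Lw$ is a real multiple of $u$. Then $w$ is a real multiple of $iu$, and $\mathcal L(iu)=0$ gives $w=0$.

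**Theorem 1.** *For any $V_0\ge0$ and $\Gamma\le0$, stable positive solitons exist at every norm $P>0$ satisfying*

$$
P^2+\tfrac89V_1P^3+\tfrac49\kappa_0|\Gamma|P^4<1 . \tag{9}
$$

*Proof.* Put $x=2y/P$ and $b=\frac34(1-x^2)^{2/3}$. The left side of (7) is at least $P^{-2}(1-x^2)^{-1/3}$. The first term on the right is at most $1$. The numerator of the second is at most $(\kappa_0|\Gamma|P^2/4+V_1P/2)(1-x^2)$. Hence (9) makes $b$ a supersolution. Apply the Lemma with a slightly larger norm, for which (9) still holds. ∎

For example, take kernel (2), $K=1$, and the values $V_0=1$, $|\Gamma|\le3$ used in Ref. [4]. Then all norms $P\le2/3$ carry stable solitons. The instability reported there is thus not a general property of the model.

## 4. The effect of the dipole-dipole attraction on the collapse

We begin with $V_0=0$, where the Lemma is exact at every DD strength. Let $P_c(\Gamma)$ be the supremum of the norms of all positive solitons, stable or not.

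**Theorem 2.** *Let $V_0=0$.*

*(a) Stable solitons exist for every $0<P<P_c(\Gamma)$.*

*(b) $P_c(0)=4/3$, and $P_c$ is a strictly decreasing function of $|\Gamma|$.*

*(c) If $\Gamma<0$, then for all but countably many $P<P_c$ the stable set can be taken to be a single soliton, up to translation and phase.*

*Proof.* (a) By Eq. (5), the profile of a positive soliton is a supersolution, and the Lemma applies.

(b) At $\Gamma=0$, Eq. (5) reads $-r''=2/\sqrt{1-r}$. Quadrature gives the known relation [1]

$$
P=\tfrac{2\sqrt2}3(1+2s)\sqrt{1-s},\qquad s=\sqrt{1-\max r},
$$

whose maximum is $4/3$. A supersolution remains one when $|\Gamma|$ is reduced. So $P_c$ is nonincreasing in $|\Gamma|$, and $P_c\le4/3$.

Now let $|\Gamma'|<|\Gamma|$, and let $r$ be the profile of any positive soliton at $\Gamma$. By (6), $|(\ln\rho)_z|=|r'|\le M$, with $M$ depending only on $\Gamma$ and $R$. Therefore

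$$
\frac{S[r]}{r^2}\ge\int_0^\infty\zeta\,\kappa(\zeta)e^{-M\zeta}d\zeta=c_0>0 .
$$

For $\lambda<1$ close to $1$, consider $b(y)=\lambda r(\lambda y)$ on $I_{P/\lambda}$. Distances are increased, so $S[b]/b^2\le\lambda^{-4}S[r]/r^2$. Thus $b$ is a supersolution at $\Gamma'$ provided that

$$
\frac{\lambda^3}{2\sqrt{1-r}}-\frac1{2\sqrt{1-\lambda r}}+\left(\lambda^3|\Gamma|-\lambda^{-4}|\Gamma'|\right)c_0\ge0,
$$

with the last bracket positive. The first difference is nonnegative for $r\ge(1-\lambda^6)/(1-\lambda^7)$, and this ratio tends to $6/7$ as $\lambda\to1$. For $r\le7/8$ the difference is at least $-\sqrt2(1-\lambda^3)$. Hence one value $\lambda<1$ works for all the solitons, and $P_c(\Gamma')\ge P_c(\Gamma)/\lambda$.

(c) We use the ordering argument for submodular functionals [17]. Fix a barrier of norm $P_0<P_c$. Its restrictions are barriers for all smaller norms. Let $r_1,r_2$ be profiles of the corresponding minimizers with norms $P_1<P_2\le P_0$, and extend $r_1$ by zero.

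The functions $r_-=\min(r_1,r_2)$ and $r_+=\max(r_1,r_2)$ are profiles of admissible states of norms $P_1$ and $P_2$. Passing to this pair preserves the sum of the single integrals in (4). Further, $Z_{r_+}\le Z_{r_i}\le Z_{r_-}$ and $Z_{r_+}+Z_{r_-}=Z_{r_1}+Z_{r_2}$. By convexity of $R$, with $R(\infty)=0$, the sum of the DD energies does not increase. So $r_+$ is also a minimizer and solves Eq. (5).

Outside $I_{P_1}$ it coincides with $r_2$, hence $S[r_+]=S[r_2]$ there. As $\kappa$ strictly decreases, this forces $r_+\equiv r_2$, i.e., $r_1\le r_2$. For each rational $y$, the sets of values $r(y)$ taken by the minimizers are thus ordered by $P$. Only countably many of them can contain two points. Letting $P_0\to P_c$ along a sequence completes the proof. ∎

We next restore the lattice and consider strong attraction. Let $\beta$ be the positive solution of

$$
-\beta''=\frac{1-x^2}{\beta^2},\qquad\beta(\pm1)=0 . \tag{10}
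$$

It exists and is unique, because a problem $-\beta''=\varphi(x)\beta^{-2}$ with continuous $\varphi>0$ and these boundary values has a unique positive solution whenever $\int(1-x^2)\varphi\,dx<\infty$ [18]. Equation (10) is the mass-coordinate form of the 1D Schrödinger-Newton ground-state problem [19]. Its right side decreases with $\beta$, so the comparison principle holds. Substitution of the two sides into (10) then shows that

$$
2^{-1/3}(1-x^2)\le\beta\le(3/4)^{1/3}(1-x^2)^{2/3}.
$$

We define

$$
P_*=c_*(\kappa_0|\Gamma|)^{-1/4},\qquad c_*=\left[4/\beta(0)^3\right]^{1/4},\qquad 1.51<c_*<1.69 . \tag{11}
$$

As the lattice may hold several distant humps, an upper bound on the norm needs a localization condition. A family of solitons is called *confined* if, for each $\delta>0$, the axial length of the portion $|y|\le(1-\delta)P/2$ stays bounded as $\Gamma\to-\infty$.

**Theorem 3.** *Fix $V_0\ge0$ and $K$, and let $\Gamma\to-\infty$.*

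*(a) For any $\theta\in(0,1)$ and large $|\Gamma|$, stable solitons exist for all $P\le\theta P_*$. Those constructed at $P=\theta P_*$ form a confined family, with $\mu=\Gamma R(0)P\,[1+o(1)]$.*

*(b) Every confined family of positive solitons has $\limsup P/P_*\le1$. The same bound holds for all positive solitons if $V_0=0$, and for all even positive solitons with a single maximum if $V_0>0$.*

*Proof.* (a) Take $\theta<\theta'<1$, the norm $P'=\theta'P_*$, and $b_0=a\beta(2y/P')$ with $a=\theta'/\beta(0)$. Then $\kappa_0|\Gamma|P'^4/4=\theta'a^3$. Since $(1-x^2)/\beta^2\ge1$, inequality (7) follows from

$$
(1-\theta')a\ge\frac{P'^2}{2\sqrt{1-\theta'}}+\frac{V_1P'^3}{2a^2}.
$$

This is true for large $|\Gamma|$, because $P'\to0$. The Lemma gives the stable solitons.

At $P=\theta P_*$, the barrier is bounded away from $0$ and $1$ uniformly in $\Gamma$. So $\mathcal W$ contains $\sqrt{a_0}\,\mathrm{sech}(2a_0z/P)$ with a fixed small $a_0$. The kinetic energy of this function is $O(1/P)=o(|\Gamma|P^2)$, whence

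$$
e\le-\tfrac12|\Gamma|R(0)P^2[1-o(1)].
$$

For any state the DD energy is at least $-\frac12|\Gamma|R(0)P^2$, and the other terms are nonnegative. For a minimizer, therefore, the other terms are $o(|\Gamma|P^2)$, and $\int\rho\,(R*\rho)\,dz=R(0)P^2[1-o(1)]$. This implies confinement. Multiplying the stationary equation by $u$ and integrating, with $g(\rho)$ bounded, gives the formula for $\mu$.

(b) We may assume $P\ge P_*$, so that $|\Gamma|P\to\infty$. Put $x=2y/P$, fix a small $\delta$, and let $L$ bound the length of the portion $|x|\le1-\delta$. For $|x|<\ell=1-2\delta$,

$$
S[r]\ge\tfrac14\kappa(L)P^2\left[(1-\delta)^2-x^2\right]\ge\tfrac14\kappa(L)P^2(\ell^2-x^2+\delta).
$$

For large $|\Gamma|$, the term with $\delta$ dominates $S_V$ in Eq. (5), since $|S_V|\le V_1P/2$. Hence $-r_{xx}\ge\Lambda(\ell^2-x^2)/r^2$, with $\Lambda=\kappa(L)|\Gamma|P^4/4$. Comparison with (10) yields

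$$
1>r\ge(\Lambda\ell^4)^{1/3}\beta(x/\ell). \tag{12}
$$

Thus $\Lambda$ is bounded, and $P\to0$. Also $\Lambda$ is bounded away from zero, so $r$ has a positive lower bound on $|x|\le1-3\delta$. The length of that portion is then $O(P)\to0$. We repeat (12) with $3\delta$ in place of $\delta$, now with $\kappa(L)\to\kappa_0$. At $x=0$ it gives $\limsup P/P_*\le(1-6\delta)^{-1}$, and $\delta$ is arbitrary.

It remains to verify confinement for the two classes named in the theorem.

Let $V_0=0$ and $A=\max r$. Concavity gives $r\ge A(1-|x|)/2$, so the portion $|x|\le1-\delta$ has length at most $(2P/A)\ln(1/\delta)$. It suffices to exclude $A<P$. In that case, for $|y|\le P/8$, any two labels within $A/8$ of $y$ are at most a unit distance apart. Then $S\ge\kappa(1)A^2/64$ and $-r''\ge|\Gamma|\kappa(1)/16$ on this interval. It follows that $P>A\ge|\Gamma|\kappa(1)P^2/2048$, contradicting $|\Gamma|P\to\infty$.

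Let $V_0>0$, and let $u$ be even about its single maximum. To the right of the maximum, $u_{zz}=2(V+W)u$, where $W=\Phi+g(\rho)-\mu$ is nondecreasing. Any interval of two lattice periods there contains two translates $\chi_1,\chi_2$ of a fixed smooth nonnegative bump $\chi$ of unit integral, with $\chi_2$ to the right of $\chi_1$. They can be placed so that $V\le V_0/4$ on the support of $\chi_1$, and $V\ge3V_0/4$ on that of $\chi_2$.

Suppose that $u$ drops by a fraction $\omega\le1/2$ across the interval. Two integrations by parts show that the averages of $V+W$ with the weights $\chi_iu$ are at most $\omega\|\chi''\|_1$ in modulus. These averages differ by at least $V_0/2$. Hence $\omega\ge V_0/(4\|\chi''\|_1)$. The density thus decays by a fixed factor every two periods, uniformly in $\Gamma$ and $P$, which proves confinement. ∎

Theorem 3 and the first bound in (6) determine the border of the collapse diagram. For $V_0=0$, let $\mu_{\rm th}$ be the infimum of $\mu$ over positive solitons. Then

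$$
P_c\simeq c_*\kappa_0^{-1/4}|\Gamma|^{-1/4},\qquad\mu_{\rm th}\simeq-c_*R(0)\kappa_0^{-1/4}|\Gamma|^{3/4}. \tag{13}
$$

For any $V_0>0$, these same values are asymptotically reached by stable solitons, and are not passed by even solitons with a single maximum. The shift of $\mu$ is proportional to $\Gamma P$, as anticipated in Ref. [4]. It is sublinear in $\Gamma$ because $P$ itself falls.

The loss of stationary states does not by itself imply collapse. We now treat the evolution directly, without any assumption on the shape or symmetry of the initial state.

**Theorem 4.** *Let $f_0\ne0$ be any state, with norm $P$ and $A_0=\|f_0\|_\infty^2$, and fix $V_0\geq0$ and $K$. For all sufficiently large $|\Gamma|$ the solution collapses, at the time*

$$
T=|\Gamma|^{-1/2}\left[\tau_*+O(|\Gamma|^{-1/8})\right].
$$

*The number $\tau_*$ depends only on $|f_0|$ and $R$, and satisfies*

$$
\frac{A_0^{-1}-1}{\kappa_0}\le\tau_*^2\le\frac{A_0^{-1}-1}{\kappa(P/2A_0)} . \tag{14}
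$$

*Proof. Step 1: the limit flow.* Put $\rho_0=|f_0|^2$, and consider the pressureless flow

$$
n_\tau+(nU)_z=0,\qquad U_\tau+UU_z=R'*n,\qquad n(0)=\rho_0,\quad U(0)=0 . \tag{15}
$$

We construct it from the trajectories $X(\tau,\alpha)$ that start at rest from the points $\alpha$:

$$
X_{\tau\tau}(\alpha)=\int_\alpha^\infty\kappa\big(X(\alpha')-X(\alpha)\big)\rho_0(\alpha')\,d\alpha'-\int_{-\infty}^\alpha\kappa\big(X(\alpha)-X(\alpha')\big)\rho_0(\alpha')\,d\alpha' .
$$

Extend $\kappa$ to a bounded $C^1$ function on $\mathbb R$ with bounded derivative. This is then a globally Lipschitz equation for the bounded continuous function $X-\alpha$, and its solution is even in $\tau$. While $J=X_\alpha$ is positive, we set $n(\tau,X)=\rho_0/J$ and $U(\tau,X)=X_\tau$, and find

$$
J_{\tau\tau}=-2\kappa_0\rho_0+QJ,\qquad Q=\int R''(|X-z'|)\,n(\tau,z')\,dz'\ge0 . \tag{16}
$$

The coefficient $Q$ is bounded by $R''(0)P$, so $J$ is bounded above on finite time intervals. Also $J\ge1-\kappa_0\rho_0\tau^2$. As long as $n\le2$ we have $J\ge\rho_0/2$, and the two bounds combine to give $J\ge(1+2\kappa_0\tau^2)^{-1}$. Since $R''(|\cdot|)\in W^{1,1}$, Eq. (16) is a linear equation for $J-1$ in the algebra $H^1$. Thus, as long as $n\le2$, the flow exists with $n\in C(H^1)$ and $U\in C(H^2)\cap C^1(H^1)$.

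*Step 2: the flow reaches $n=1$ under strict compression.* Let $N(\tau)=\max_zn$. Along a trajectory with $\rho_0>0$, the quantity $v=1/n$ obeys $v_{\tau\tau}=-2\kappa_0+Qv$. Because $R''$ decreases, $n\le N$ and $\int n\,dz=P$, we have

$$
Q\le2N\,[\kappa_0-\kappa(P/2N)].
$$

At each time, therefore, $1/N$ is touched from above by a function $v$ with $v_{\tau\tau}\le-2\kappa(P/2N)<0$. So $1/N$ is concave. Being even in $\tau$, it satisfies $N\ge A_0$. Using this in the same inequality, together with $v_{\tau\tau}\ge-2\kappa_0$, we obtain

$$
A_0^{-1}-\kappa_0\tau^2\le1/N(\tau)\le A_0^{-1}-\kappa(P/2A_0)\,\tau^2 .
$$

Hence $N$ crosses the level $1$ at a unique time $\tau_*>0$, which obeys (14).

At every point where $n(\tau_*,z)=1$, concavity of $1/N$ gives $U_z=v_\tau/v\le(1-A_0^{-1})/\tau_*<0$. By continuity, and the decay of $n$ at infinity, there are $\tau_1>\tau_*$ and $\delta>0$ such that the flow is regular on $[0,\tau_1]$ and

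$$
n\le1-2\delta\quad\text{wherever}\quad U_z\ge0,\qquad 0\le\tau\le\tau_1 . \tag{17}
$$

*Step 3: the solution follows the flow.* Put $\varepsilon=|\Gamma|^{-1/2}\le1$ and $t=\varepsilon\tau$. Define

$$
D=f_z-\frac{iU}{\varepsilon}f,\qquad q=\mathrm{Im}(\bar fD)=j-\frac{\rho U}\varepsilon,\qquad m=\frac1\varepsilon\int_{-\infty}^z(\rho-n)\,dz',
$$

$$
H=\int\left(\tfrac12|D|^2+\rho\sqrt{1-\rho}+\tfrac12m^2\right)dz .
$$

The continuity equations give $m_\tau+Um_z=-q$ with $m(0)=0$, so $m\in L^2$. The value $H(0)$ does not depend on $\varepsilon$.

To differentiate $H$, we expand $|D|^2=|f_z|^2-2jU/\varepsilon+\rho U^2/\varepsilon^2$. We then use (3), (15), and the energy law

$$
\frac d{dt}\int\left(\tfrac12|f_z|^2+\rho\sqrt{1-\rho}\right)dz=-\int j\,(V+\Phi)_z\,dz .
$$

The result is

$$
\frac{dH}{d\tau}=\int\Big[q\,(R'*m_z-m-\varepsilon V')+U_z\left(\tfrac12m^2-|D|^2\right)-\tfrac14U_{zz}\rho_z+\frac{U_z\,\rho^2}{2\sqrt{1-\rho}}\Big]dz . \tag{18}
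$$

This computation is direct for $H^2$ solutions. It extends to $H^1$ solutions by continuous dependence on the data.

We have $|q|\le|f||D|\le|D|$ and $|\rho_z|=2|\mathrm{Re}(\bar fD)|\le2|D|$. Also $\|R'*m_z\|_2\le4\kappa_0\|m\|_2$, since the distributional derivative of $R'$ is a measure of total variation $4\kappa_0$. All terms in (18) but the last are thus bounded by $C(1+H)$, with $C$ independent of $\varepsilon$.

The last, singular term is nonpositive where $U_z<0$. Where $U_z\ge0$, condition (17) gives $\rho\le1-\delta$, as long as $\|\rho-n\|_\infty\le\delta$. Under this proviso $dH/d\tau\le C(1+H)$, so $H\le C$. Interpolation then yields

$$
\|\rho-n\|_\infty\le C\,\|\varepsilon m\|_2^{1/4}\,\|(\rho-n)_z\|_2^{3/4}\le C\varepsilon^{1/4}. \tag{19}
$$

For small $\varepsilon$ this improves on the proviso. By continuity, (19) holds for all $\tau<\min(\tau_1,T/\varepsilon)$.

Concavity of $1/N$ implies $|N(\tau)-1|\ge c|\tau-\tau_*|$ on $[0,\tau_1]$, with $c>0$. Since $\rho<1$ during the lifetime of the solution, (19) forces $T/\varepsilon\le\tau_*+C\varepsilon^{1/4}$. Since $\|\rho\|_\infty\to1$ as $t\to T$, it also forces $T/\varepsilon\ge\tau_*-C\varepsilon^{1/4}$. ∎

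In particular, any stable soliton of the nondipolar condensate collapses when a sufficiently strong DD attraction is switched on.

## 5. Conclusion

We have determined how the DD attraction affects the stability and collapse of solitons in the NPSE. Stable solitons exist for all lattice depths and DD strengths, under the explicit condition (9). Without the lattice they exist at all norms below the critical one, which strictly decreases with the attraction. For strong attraction, the critical norm and the threshold chemical potential follow the laws (13) at any lattice depth, and every given nonzero state collapses. The expansion of the range of chemical potentials observed in Ref. [4] is therefore real, but it goes together with a reduction of the number of atoms that a soliton can hold.

With the lattice, the critical norm has been found exactly only in the limit of strong attraction. We do not claim that every state with $P>P_c$ collapses at a fixed $\Gamma$, and the repulsive signs were not treated. Finally, as in Ref. [4], the DD term in Eq. (1) does not act on the transverse width. The limits $|\Gamma|\to\infty$ are thus statements about this 1D model, and their accuracy for the 3D condensate is a separate question.
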